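\documentclass[10pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\newcommand\CC{{\mathbb C}}
\newcommand\FF{{\mathbb F}}
\newcommand\PP{{\mathbb P}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\cO{{\mathcal O}}
\newcommand\wt{\widetilde}
\newcommand\ov{\overline}
\newcommand\lra{\longrightarrow}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{clm}[thm]{Claim}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{expl}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Free actions on Calabi--Yau complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
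\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
By a \emph{Calabi--Yau manifold} we mean a smooth complex projective variety $Y$ of dimension $m\ge 3$ with trivial canonical bundle and finite fundamental group, whose universal cover has no non-zero holomorphic $j$-forms for $0<j<m$. A Calabi--Yau manifold $X$ is a \emph{weighted complete intersection} if it carries an ample line-bundle $L$ such that
\begin{equation}\label{ring}
R:=\bigoplus_{k\ge 0}H^0(X,L^{k})
\end{equation}
is a complete intersection ring. The basic examples are the smooth complete intersections in $\PP^{n-1}$, of dimension at least $3$, whose degrees add up to $n$; we call them \emph{ordinary}. They are simply connected, and the classical way of producing a Calabi--Yau manifold with fundamental group $G$ is to divide one of them by a free action of $G$.

In the present paper we will determine the finite groups which act freely on a Calabi--Yau complete intersection, ordinary or weighted, of any dimension. Given a finite group $G$ let
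\begin{equation}
\Omega(G):=\langle g\in G\mid \text{$g$ has prime order}\rangle.
\end{equation}
Let $p$ be a prime. We say that $G$ is \emph{$p$-admissible} if $\Omega(G)$ is a non-trivial elementary abelian $p$-group. By Cauchy's Theorem such a group is a $p$-group. Our results are as follows.
\begin{enumerate}
\item[(1)]
A non-trivial finite group which acts freely on a Calabi--Yau weighted complete intersection is $p$-admissible for some $p$.
\item[(2)]
Conversely every $p$-admissible group acts freely on an ordinary Calabi--Yau complete intersection, and it is the fundamental group of a Calabi--Yau manifold with $b_2=1$. In particular this applies to all non-trivial abelian $p$-groups.
\item[(3)]
Every finite $p$-group is a quotient of the fundamental group of a Calabi--Yau manifold, and it acts freely on a Calabi--Yau manifold. Thus neither the number of generators nor the derived length of these fundamental groups is bounded.
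\item[(4)]
Let $p$ be odd and $\rho\ge 4$. At least $p^{\rho^2(\rho-3)/2}$ pairwise non-isomorphic groups are fundamental groups of Calabi--Yau manifolds of dimension $(p-1)p^{2\rho-1}-1$. Thus the number of such groups is not bounded by a polynomial in the dimension.
\end{enumerate}
Let us recall the earlier results on free actions on complete intersections.
\begin{enumerate}
\item[(1')]
If no condition is imposed on the canonical bundle then every finite group acts freely on a smooth complete intersection. This is the Godeaux--Serre construction~\cite{serre}; it uses equations of high degree.
\item[(2')]
Beauville~\cite{beauville} showed that the quaternion group of order $8$ acts freely on an intersection of four quadrics in the projectivization of its regular representation. Borisov and Hua~\cite{borhua} found non-abelian examples of order $64$ in the same family of $3$-folds.
\item[(3')]
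Hua~\cite{hua} classified free actions on intersections of four quadrics in $\PP^7$. Braun~\cite{braun} classified by computer the free actions on Calabi--Yau complete intersection $3$-folds in products of projective spaces which are induced by the ambient space.
\end{enumerate}
Items~(2') and~(3') concern dimension $3$, where the answer is a finite list. As far as we know neither the characterization in Items~(1)-(2) nor Items~(3)-(4) were known. Our proofs rest on two ideas from those papers. The first is to constrain the characters of $G$ by the holomorphic Lefschetz formula, as in~\cite{hua,braun}. The second is the use of the regular representation, as in~\cite{beauville}. The character identities do not directly give commutativity of $\Omega(G)$ for odd $p$; we will get it by exhibiting a fixed point. In the opposite direction the difficulty is smoothness, because the equations are forced to have degree $p$ and in general they are not invariant. We will take diagonal equations whose matrix of coefficients is built out of generic group matrices, and prove that none of its minors vanishes.

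A remark on the scope of these results. We do not determine the fundamental groups of \emph{all} Calabi--Yau manifolds. Item~(1) concerns only those whose universal cover is a weighted complete intersection, and in Item~(3) the manifold on which the given $p$-group acts need not be simply connected.

Item~(1) is proved in Section~\ref{sec:necessary}. The complete intersections of Item~(2) are constructed in Section~\ref{sec:existence}. In Section~\ref{sec:groups} we pass to the quotients and prove the remaining statements.
\vskip 3mm
\noindent
{\bf Notation and conventions:} Varieties are defined over $\CC$. An action is \emph{free} if no element other than the identity has a fixed point. We let $\mu_k\subset\CC^{\times}$ be the group of $k$-th roots of unity and $\varphi$ be Euler's function. The largest power of $p$ dividing a positive integer $k$ is denoted by $(k)_p$; thus
\begin{equation}\label{euler}
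(k)_p=\sum_{a\ge 0,\ p^a\mid k}\varphi(p^a).
\end{equation}
We count $1$ as a power of $p$. If $V$ is a graded vector space then $V_k$ is its piece of degree $k$.

\section{Groups acting freely}\label{sec:necessary}
Throughout this section $X$ is a Calabi--Yau weighted complete intersection, $L$ and $R$ are as in~\eqref{ring}, and $G$ is a non-trivial finite group acting freely on $X$. In Subsection~\ref{subsec:lefschetz} we will obtain an identity of polynomials and deduce that $G$ is a $p$-group. The next two subsections show that $\Omega(G)$ is elementary abelian, first when $R$ is generated in degree $1$ and then in the remaining case.

\subsection{The Lefschetz identity}\label{subsec:lefschetz}
The complement of the vertex in $\Spec R$ is the complement of the zero-section in the total space of $L^{-1}$. In particular it is smooth, and $\CC^{\times}$ acts freely on it. Thus $R$ is a graded complete intersection of dimension at least $4$ with an isolated singularity. By Grothendieck's Theorem~\cite[Exp.~XI]{sga2} such a ring is factorial, and hence $\Pic(X)=\ZZ L$. It follows that every element of $G$ lifts to a graded automorphism of $R$. The lifts form a central extension
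\begin{equation}
1\lra\CC^{\times}\lra\wt{G}\lra G\lra 1,
\end{equation}
where $s\in\CC^{\times}$ acts on $R_k$ as $s^k$. We call the elements of $\CC^{\times}$ \emph{scalars}. Since $\CC^{\times}$ is divisible, an element of order $p$ in $G$ has a lift of order $p$.

The group $\wt{G}$ is reductive. Hence there is a minimal presentation
\begin{equation}
R=\Sym V/(W),
\end{equation}
where $V\subset R$ and $W\subset\Sym V$ are graded $\wt{G}$-stable subspaces. Let $w_1,\ldots,w_n$ be the degrees of a homogeneous basis of $V$; we call them the \emph{weights}. Let $d_1,\ldots,d_r$ be the degrees of a homogeneous basis of $W$. The latter basis is a regular sequence, and by minimality its elements have no linear terms. We have $r\ge 1$, because otherwise freeness of the $\CC^{\times}$-action would make $X$ a projective space. For $k\ge 1$ let
\begin{equation}
e(k):=|\{j : k\mid d_j\}|-|\{i : k\mid w_i\}|.
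\end{equation}

\begin{clm}\label{clm:numerics}
The following hold:
\begin{itemize}
\item[(1)]
$e(k)\ge 0$ for all $k>1$.
\item[(2)]
Let $w>1$. The number of $d_j$'s which are proper multiples of $w$ is at least $\dim V_w$.
\end{itemize}
\end{clm}
\begin{proof}
(1): The fixed locus of $\mu_k$ in $\Spec\Sym V$ is the coordinate subspace of the variables whose weight is divisible by $k$. It meets $\Spec R$ at the vertex only. Thus its dimension is at most the number of relations which do not vanish identically on it. The degree of such a relation is divisible by $k$.

(2): Apply the same argument to the coordinate subspace of the variables of weight exactly $w$. A relation which does not vanish identically on it has degree divisible by $w$. That degree is not $w$, because there are no linear terms.
\end{proof}

\begin{prp}\label{prp:identity}
Let $\gamma\in\wt{G}$ be non-scalar. Then
\begin{equation}\label{identity}
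\prod_{k}\det(1-t^k\gamma\,|\,W_k)=\prod_{k}\det(1-t^k\gamma\,|\,V_k).
\end{equation}
\end{prp}
\begin{proof}
The automorphism of $X$ induced by $\gamma$ has no fixed points. By the holomorphic Lefschetz formula~\cite{atbott} the alternating sum of the traces of $\gamma$ on the groups $H^i(X,L^k)$ is zero. If $k>0$ the higher cohomology vanishes by Kodaira's Theorem, because $K_X$ is trivial. Thus
\begin{equation}\label{traces}
\sum_{k\ge 0}\tr(\gamma\,|\,R_k)\,t^k=1.
\end{equation}
The Koszul complex of $W$ is a $\wt{G}$-equivariant resolution of $R$ over $\Sym V$. It shows that the series in~\eqref{traces} is the left-hand side of~\eqref{identity} divided by the right-hand side.
\end{proof}

\begin{prp}\label{prp:pgroup}
Let $p$ be a prime dividing $|G|$. Then all the $w_i$'s and all the $d_j$'s are powers of $p$. In particular $G$ is a $p$-group.
\end{prp}
\begin{proof}
Let $\gamma$ be a non-scalar element of order $p$. Both sides of~\eqref{identity} are products of factors $1-\lambda t^k$ with $\lambda^p=1$, one for each relation on the left and one for each generator on the right.

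Let $q>1$ be an integer prime to $p$ and $\zeta$ be a primitive $q$-th root of unity. We count the roots of the form $\zeta\eta$, where $\eta$ has order a power of $p$. Such a number is a root of $1-\lambda t^k$ if and only if $q\mid k$ and $\eta^k=\lambda^{-1}$. The last equation has $(k)_p$ solutions of $p$-power order. Hence~\eqref{identity} gives
\begin{equation}
\sum_{q\mid d_j}(d_j)_p=\sum_{q\mid w_i}(w_i)_p.
\end{equation}
By~\eqref{euler} this reads $\sum_{a\ge 0}\varphi(p^a)\,e(qp^a)=0$. All terms are non-negative by Claim~\ref{clm:numerics}. Therefore
\begin{equation}\label{vanish}
\text{$e(k)=0$ whenever $k$ is not a power of $p$.}
\end{equation}
Suppose that one of the $w_i$'s or $d_j$'s is not a power of $p$, and let $M$ be the largest such number. Then no $w_i$ and no $d_j$ is a proper multiple of $M$. By~\eqref{vanish} we have $\dim V_M=\dim W_M$, and hence $V_M\not=0$. That contradicts Item~(2) of Claim~\ref{clm:numerics}. This proves the first statement. The second one follows because $d_1>1$ is a power of at most one prime.
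\end{proof}

From now on $p$ is the prime dividing $|G|$.

\subsection{Ordinary complete intersections}
In this subsection we assume that all weights are equal to $1$. Thus $X$ lies in the projective space of lines in $V^{\vee}$, and $\wt{G}$ acts faithfully on $V^{\vee}$. Let $\wt{N}\subset\wt{G}$ be the subgroup of elements acting trivially on $W$, and let $N\subset G$ be its image.

\begin{lmm}\label{lmm:exponent}
The following hold:
\begin{itemize}
\item[(1)]
$d_j=p$ for all $j$, and the kernel of $\wt{N}\to N$ is $\mu_p$.
\item[(2)]
$\wt{N}$ has exponent $p$, and $N=\Omega(G)$.
\end{itemize}
\end{lmm}
\begin{proof}
Let $\gamma$ be non-scalar of order $p$. All roots of the right-hand side of~\eqref{identity} belong to $\mu_p$. The roots of a factor $1-\lambda t^{d_j}$ of the left-hand side form a coset of $\mu_{d_j}$. Since $d_j>1$ we get that $d_j=p$ and $\lambda=1$. This proves Item~(1). It also shows that $\gamma\in\wt{N}$, and hence $\Omega(G)\subset N$.

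Now let $\gamma$ be any non-scalar element of the finite group $\wt{N}$. By~\eqref{identity} we have $\det(1-t\gamma\,|\,V)=(1-t^p)^r$. Since $\gamma$ is diagonalizable it follows that $\gamma^p=1$. This proves Item~(2).
\end{proof}

\begin{prp}\label{prp:ordinary}
If all weights are equal to $1$ then $G$ is $p$-admissible.
\end{prp}
\begin{proof}
By Lemma~\ref{lmm:exponent} it suffices to show that $N$ is abelian. Suppose the contrary. Then $p$ is odd, because a group of exponent $2$ is abelian. Moreover $|N|\ge p^3$, and so $|\wt{N}|\ge p^4$.

Let $A$ be maximal among the abelian normal subgroups of $\wt{N}$. Since $\wt{N}$ is a $p$-group, $A$ is its own centralizer. It is elementary abelian by Lemma~\ref{lmm:exponent}. We claim that
\begin{equation}\label{large}
|A|\ge p^3.
\end{equation}
In fact otherwise $\wt{N}/A$ embeds in $\GL_2(\FF_p)$, whose Sylow $p$-subgroups have order $p$, and we get $|\wt{N}|\le p^3$.

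Choose $\gamma\in\wt{N}\setminus A$; it acts non-trivially on $A$ by conjugation. The characters of $A$ occurring in $V^{\vee}$ generate the character group, because the action is faithful. Hence one of them, say $\chi$, is not fixed by $\gamma$. Let $v\in V^{\vee}$ be an eigenvector with character $\chi$. Then $v':=\gamma v$ is an eigenvector with a character $\chi'\not=\chi$, and $\chi/\chi'$ has order $p$.

Let $f\in W$ and write
\begin{equation}
f(xv+yv')=\sum_{u=0}^{p}c_u\,x^uy^{p-u}.
\end{equation}
Since $f$ is $A$-invariant we have $c_u=0$ unless the character $\chi^u(\chi')^{p-u}=(\chi/\chi')^u$ is trivial, i.e.~unless $u\in\{0,p\}$. Since $f$ is $\gamma$-invariant we have $c_0=f(v')=f(v)=c_p$. Thus
\begin{equation}
f(xv+yv')=f(v)\,(x^p+y^p)\qquad\text{for all $f\in W$.}
\end{equation}
As $p$ is odd it follows that $[v-v']\in X$.

On the other hand $\ker(\chi/\chi')$ has order at least $p^2$ by~\eqref{large}, and hence it contains a non-scalar element. That element fixes $[v-v']$. This contradicts the hypothesis that $G$ acts freely.
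\end{proof}

\subsection{Generators of higher weight}
Now we assume that the largest weight $w$ is greater than $1$.

\begin{lmm}\label{lmm:top}
We have $p=2$, and the largest of the $d_j$'s equals $2w$. Every non-scalar $\gamma\in\wt{G}$ of order $2$ acts as $-1$ on $V_w$ and trivially on $W_{2w}$.
\end{lmm}
\begin{proof}
Let $D$ be the largest of the $d_j$'s. By Item~(2) of Claim~\ref{clm:numerics} and Proposition~\ref{prp:pgroup} we have $D\ge pw$. Let $\gamma$ be non-scalar of order $p$. Every weight divides $w$, so all roots of the right-hand side of~\eqref{identity} belong to $\mu_{pw}$. The roots of a factor $1-\lambda t^D$ of the left-hand side form a coset of $\mu_D$. Hence $D=pw$, and $\gamma$ acts trivially on $W_D$. Now $D$ is the only $d_j$ which is a proper multiple of $w$, and Claim~\ref{clm:numerics} gives
\begin{equation}\label{topdim}
\dim V_w\le\dim W_D.
\end{equation}
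Let $\zeta$ be a primitive $D$-th root of unity. It is a root of the left-hand side of~\eqref{identity} of multiplicity at least $\dim W_D$. It is a root of a factor $1-\lambda t^{w_i}$ of the right-hand side only if $w_i=w$ and $\lambda=\zeta^{-w}$. As $\zeta$ varies $\zeta^{-w}$ runs through all the primitive $p$-th roots of unity. Thus each of these $p-1$ numbers is an eigenvalue of $\gamma$ on $V_w$ of multiplicity at least $\dim W_D$. By~\eqref{topdim} we get that $p=2$ and that $\gamma$ acts as $-1$ on $V_w$.
\end{proof}

\begin{prp}\label{prp:weighted}
If some weight is greater than $1$ then $G$ is $2$-admissible.
\end{prp}
\begin{proof}
By Lemma~\ref{lmm:top} we know that $G$ is a $2$-group; we must show that its involutions commute. Suppose that two of them do not, and let $\sigma,\sigma'\in\wt{G}$ be lifts of order $2$. The image of $\sigma\sigma'$ in $G$ has order at least $4$. Let $\tau$ be a power of $\sigma\sigma'$ whose image has order exactly $4$. By Lemma~\ref{lmm:top}
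\begin{equation}\label{trivial}
\text{$\tau$ acts trivially on $V_w$ and on $W_{2w}$.}
\end{equation}
The scalar $\tau^4$ is central and it is inverted by conjugation by $\sigma$; thus $\tau^4=\pm1$. If $\tau^4=1$ then $\tau^2$ is non-scalar of order $2$ and acts trivially on $V_w$, contradicting Lemma~\ref{lmm:top}. Hence $\tau^4=-1$.

Let $i=\sqrt{-1}\in\CC^{\times}$. The element $i\tau^2$ is non-scalar of order $2$, and it acts on $V_w$ as $i^w$. By Lemma~\ref{lmm:top} we have $i^w=-1$. Since $w$ is a power of $2$ it follows that $w=2$.

Now apply~\eqref{identity} to $\tau$. By~\eqref{trivial} the left-hand side is divisible by $1-t^4$, so it vanishes at $t=i$. The factors of the right-hand side coming from $V_2$ are equal to $1-t^2$. Those coming from $V_1$ have the form $1-\lambda t$ with $\lambda^4=-1$. None of them vanishes at $t=i$, a contradiction.
\end{proof}

\section{Construction of free actions}\label{sec:existence}
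The first subsection contains two lemmas, one on determinants and one on diagonal equations. In the second subsection we will write down the equations for a given $p$-admissible group.

\subsection{Diagonal equations}

\begin{lmm}\label{lmm:latin}
Let $M$ be a square matrix each of whose entries is an indeterminate. Suppose that no indeterminate occurs twice in the same row or twice in the same column. Then $\det M$ is a non-zero polynomial.
\end{lmm}
\begin{proof}
We argue by induction on the size of $M$, the empty matrix having determinant $1$. Let $u$ be an indeterminate which occurs in $M$, say $q\ge 1$ times. Its occurrences lie in $q$ distinct rows and $q$ distinct columns. Let $M'$ be obtained by deleting those rows and columns. A term of $\det M$ is divisible by $u^q$ if and only if it involves all the occurrences of $u$. Hence the coefficient of $u^q$ in $\det M$ is $\pm\det M'$, which is non-zero by induction.
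\end{proof}

\begin{lmm}\label{lmm:diagonal}
Let $0<r<n$ and let $(a_{ki})$ be a complex $r\times n$ matrix none of whose $r\times r$ minors vanishes. Let $X\subset\PP^{n-1}$ be defined by
\begin{equation}
\sum_{i=1}^n a_{ki}\,x_i^p=0,\qquad k=1,\ldots,r.
\end{equation}
Then every point of $X$ has at least $r+1$ non-zero coordinates, and $X$ is a smooth complete intersection of codimension $r$.
\end{lmm}
\begin{proof}
A point of $X$ gives a non-trivial linear relation, with coefficients $x_i^p$, among the columns of $(a_{ki})$. Any $r$ columns are linearly independent, and the first statement follows. The $i$-th column of the Jacobian matrix is $px_i^{p-1}$ times the $i$-th column of $(a_{ki})$. Hence the Jacobian matrix has rank $r$ at every point of $X$.
\end{proof}

\subsection{Equations attached to an admissible group}

\begin{prp}\label{prp:existence}
Let $G$ be $p$-admissible and let $n$ be a positive multiple of $|G|$. Let $G$ act on $\PP^{n-1}$ through the sum of $n/|G|$ copies of the regular representation. There exists a smooth $G$-invariant complete intersection $X\subset\PP^{n-1}$ of $n/p$ hypersurfaces of degree $p$ on which $G$ acts freely.
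\end{prp}
\begin{proof}
Let $N:=\Omega(G)$; it is a normal subgroup. Let $\ov{G}:=G/N$ and $s:=n/|\ov{G}|$. Notice that $s$ is divisible by $|N|$, and hence by $p$. Let $U$ be the sum of $n/|G|$ copies of the regular representation of $N$. We identify the space of linear forms on $\PP^{n-1}$ with
\begin{equation}
V:=\Ind_N^G U\cong\CC[G]^{\oplus n/|G|}.
\end{equation}
Choose a basis $u_1,\ldots,u_s$ of $U$ consisting of eigenvectors for $N$. For each $c\in\ov{G}$ choose a representative $g_c\in G$. The linear forms
\begin{equation}
x_{c,j}:=g_c\,u_j,\qquad c\in\ov{G},\quad 1\le j\le s,
\end{equation}
are a basis of $V$. They are eigenvectors for $N$ because $N$ is normal.

Let $g\in G$, with image $\ov{g}\in\ov{G}$. Then $gg_c=g_{\ov{g}c}\,\nu$ for some $\nu\in N$, and $\nu$ multiplies $u_j$ by a $p$-th root of unity. Hence
\begin{equation}\label{permute}
g\cdot x_{c,j}^p=x_{\ov{g}c,j}^p.
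\end{equation}
Introduce one parameter $a_{k,j,h}$ for each $1\le k\le s/p$, $1\le j\le s$ and $h\in\ov{G}$. Let
\begin{equation}\label{equations}
f_{b,k}:=\sum_{c\in\ov{G}}\ \sum_{j=1}^{s}a_{k,j,b^{-1}c}\ x_{c,j}^p,
\qquad b\in\ov{G},\quad 1\le k\le s/p.
\end{equation}
These are $r:=n/p$ forms of degree $p$. By~\eqref{permute} we have $g\cdot f_{b,k}=f_{\ov{g}b,k}$. Thus their zero-scheme $X$ is $G$-invariant for every value of the parameters.

The matrix of coefficients of~\eqref{equations} has the entry $a_{k,j,b^{-1}c}$ in row $(b,k)$ and column $(c,j)$. A parameter and a row determine at most one column in which that parameter occurs, and likewise with rows and columns exchanged. By Lemma~\ref{lmm:latin} every $r\times r$ minor is a non-zero polynomial in the parameters. We fix complex values for which none of these minors vanishes. By Lemma~\ref{lmm:diagonal} the scheme $X$ is a smooth complete intersection.

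It remains to show that the action is free. A non-trivial stabilizer would contain an element $g$ of order $p$. Such an element belongs to $N$, and so it is diagonal in the coordinates $x_{c,j}$. The restriction of $V$ to $\langle g\rangle$ is a multiple of the regular representation, hence each eigenvalue of $g$ has multiplicity $n/p=r$. It follows that a fixed point of $g$ in $\PP^{n-1}$ has at most $r$ non-zero coordinates. By Lemma~\ref{lmm:diagonal} it does not belong to $X$.
\end{proof}

\begin{rmk}
The hypothesis that $|G|$ divides $n$ cannot be weakened for actions induced by a linear representation of $G$ on $V=R_1$. In fact~\eqref{traces} gives $\tr(g\,|\,V)=0$ for all $g\not=1$, so that $V$ is a multiple of the regular representation.
\end{rmk}

\begin{thm}\label{thm:main}
Let $G$ be a non-trivial finite group. The following are equivalent:
\begin{itemize}
\item[(1)]
$G$ acts freely on an ordinary Calabi--Yau complete intersection.
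\item[(2)]
$G$ acts freely on a Calabi--Yau weighted complete intersection.
\item[(3)]
The elements of prime order of $G$ generate an elementary abelian $p$-group for some prime $p$.
\end{itemize}
\end{thm}
\begin{proof}
Item~(1) implies Item~(2) because smooth complete intersections are projectively normal. Item~(2) implies Item~(3) by Propositions~\ref{prp:ordinary} and~\ref{prp:weighted}. Suppose that Item~(3) holds and let $X$ be as in Proposition~\ref{prp:existence}, with $n$ so large that
\begin{equation}\label{dimension}
m:=\dim X=n-\frac{n}{p}-1
\end{equation}
is at least $3$. The degrees of the equations add up to $n$, so $K_X$ is trivial. By the Lefschetz Hyperplane Theorem $X$ is simply connected and $H^j(X,\cO_X)=0$ for $0<j<m$. Thus Item~(1) holds.
\end{proof}

\begin{expl}
Non-trivial abelian $p$-groups and generalized quaternion groups satisfy the conditions of Theorem~\ref{thm:main}. For fixed $p$ the class of $p$-admissible groups is closed under products. On the other hand the following groups do not act freely on a Calabi--Yau weighted complete intersection of any dimension: $\ZZ/(6)$, the dihedral group of order $8$, and the non-abelian groups of exponent $p$.
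\end{expl}

\section{Fundamental groups of Calabi--Yau manifolds}\label{sec:groups}

\subsection{The quotients}

\begin{thm}\label{thm:quotient}
Let $G$ be $p$-admissible. Let $n$ be a multiple of $|G|$ such that $m=n-n/p-1$ is odd and at least $3$. There exists a Calabi--Yau manifold $Y$ of dimension $m$ with $b_2(Y)=1$ and $\pi_1(Y)\cong G$.
\end{thm}
\begin{proof}
Let $X$ be as in Proposition~\ref{prp:existence} and $Y:=X/G$. Then $Y$ is smooth and projective, with universal cover $X$ and fundamental group $G$. Moreover $1\le b_2(Y)\le b_2(X)=1$. Let $1\not=g\in G$. Since $m$ is odd, the holomorphic Lefschetz formula for $\cO_X$ reads
\begin{equation}
1-\tr(g\,|\,H^m(X,\cO_X))=0.
\end{equation}
Thus $G$ acts trivially on the line $H^m(X,\cO_X)$, and hence on its complex conjugate $H^0(X,K_X)$. It follows that a nowhere vanishing holomorphic $m$-form on $X$ descends to $Y$.
\end{proof}

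The integer $m$ is odd whenever $p$ is odd or $4\mid n$. Thus each admissible group occurs in infinitely many dimensions. This finishes the proof of Item~(2) of Section~\ref{sec:intro}.

\subsection{Arbitrary $p$-groups}
The extension in the next lemma is a standard one, see Gasch\"utz~\cite{gaschutz}. We give the argument for the reader's convenience.

\begin{lmm}\label{lmm:cover}
Every finite $p$-group $H$ is a quotient of a $p$-admissible group.
\end{lmm}
\begin{proof}
Write $H=F/S$, where $F$ is free of finite positive rank. Let $S':=[S,S]S^p$ and $G:=F/S'$. Since $S$ is free of finite positive rank, $S/S'$ is a non-trivial finite elementary abelian $p$-group. Thus $G$ is a finite $p$-group mapping onto $H$. It suffices to show that every element of order $p$ of $G$ belongs to $S/S'$.

Suppose that $g\in G$ has order $p$ and that its image $h\in H$ is non-trivial. The inverse image $F_h\subset F$ of $\langle h\rangle$ is a free group. Hence the surjection $F_h\to\langle h\rangle\cong\ZZ/(p)$ lifts to a homomorphism $\psi\colon F_h\to\ZZ/(p^2)$. We have $\psi(S)\subset p\ZZ/(p^2)$, and therefore $\psi(S')=0$. Thus $\psi$ is defined on $F_h/S'$, which contains $g$. The element $\psi(g)$ is non-zero modulo $p$, so it has order $p^2$. That contradicts $g^p=1$.
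\end{proof}

\begin{crl}
Let $H$ be a finite $p$-group. There exists an \'etale Galois cover $Y'\to Y$ with group $H$, where both $Y$ and $Y'$ are Calabi--Yau manifolds with $b_2=1$.
\end{crl}
\begin{proof}
Let $G\to H$ be given by Lemma~\ref{lmm:cover} and let $G'$ be its kernel. Let $Y=X/G$ be as in the proof of Theorem~\ref{thm:quotient}, and set $Y':=X/G'$.
\end{proof}

This proves Item~(3) of Section~\ref{sec:intro}, because finite $p$-groups may have any number of generators and any derived length. Lastly we prove Item~(4). The count is of the kind introduced by Higman~\cite{higman}.

\begin{crl}
Let $p$ be odd and $\rho\ge 4$. At least $p^{\rho^2(\rho-3)/2}$ pairwise non-isomorphic groups of order $p^{2\rho}$ are fundamental groups of Calabi--Yau manifolds of dimension $(p-1)p^{2\rho-1}-1$ with $b_2=1$.
\end{crl}
\begin{proof}
Let $M:=(\ZZ/(p^2))^{\rho}$ and $E:=M/pM$. We denote reduction modulo $p$ by a bar; multiplication by $p$ identifies $E$ with $pM$. Given an alternating bilinear map $\beta\colon E\times E\to E$ let $G_{\beta}$ be the set $M$ with the product
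\begin{equation}
x*y:=x+y+p\,\beta(\ov{x},\ov{y}).
\end{equation}
The product is associative because $\beta$ is bilinear. Since $\beta$ is alternating, the inverse of $x$ is $-x$ and the $k$-th power of $x$ is $kx$. Thus $G_{\beta}$ is a group and $\Omega(G_{\beta})=pM$, which is central and elementary abelian. By Theorem~\ref{thm:quotient}, with $n=p^{2\rho}$, each $G_{\beta}$ is the fundamental group of a Calabi--Yau manifold as in the statement.

An isomorphism $G_{\beta}\to G_{\beta'}$ preserves $pM$ and induces an element $u\in\GL(E)$ on the quotient. It commutes with taking $p$-th powers, so it induces the same $u$ on $pM\cong E$. The commutator of $x$ and $y$ in $G_{\beta}$ is $2p\,\beta(\ov{x},\ov{y})$. Since $p$ is odd it follows that $\beta'(u\ov{x},u\ov{y})=u\beta(\ov{x},\ov{y})$. Hence each isomorphism class contains at most $|\GL(E)|\le p^{\rho^2}$ of the groups $G_{\beta}$. There are $p^{\rho^2(\rho-1)/2}$ choices for $\beta$, and the bound follows.
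\end{proof}

\end{document}
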